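\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{forest}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\cost}{\operatorname{\mathsf{cost}}}
\newcommand{\opt}{\operatorname{\mathsf{opt}}}
\newcommand{\depth}{\operatorname{\mathsf{depth}}}

\title{A One-Rotation Proof for Optimal Search Trees \\ with Two-Way Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chrobak, Golin, Munro and Young compute optimal search trees with two-way comparisons in $O(n^4)$ time. Their algorithm rests on a structural theorem: once any key of largest weight is chosen, no other key needs to be considered for an equality test at the root. We prove this theorem by a short induction whose step is a single rotation. The proof uses no side weights, no perturbation, and no separate argument for ties. It holds for arbitrary non-negative weights, with or without unsuccessful queries.
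\end{abstract}

\section{Introduction}\label{sec: introduction}

A static search tree is optimal if it minimizes the expected number of comparisons for a known distribution of queries. When each comparison has three outcomes, Knuth's algorithm finds such a tree in $O(n^2)$ time~\cite{Knuth1971}. Knuth also raised the problem for trees in which each node asks either ``$q=k$?'' or ``$q<k$?''~\cite[\S6.2.2, ex.~33]{Knuth1998}. Anderson et al.~\cite{Anderson2002} solved it in $O(n^4)$ time when every query is a key. Chrobak et al.~\cite{CGMY2021} obtained the same bound for unrestricted queries with a simple dynamic program. This note simplifies the proof that their dynamic program is correct.

\paragraph{Difficulties introduced by equality tests.}
A failed equality test deletes one key from the range still to be searched. Any subset of the keys can be deleted in this way, so the obvious recurrence has exponentially many subproblems. An efficient algorithm has to know which key to test.

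\paragraph{The most-likely-key property.}
Spuler~\cite{Spuler1994} conjectured, and Anderson et al.\ proved, that it suffices to test equality with a heaviest remaining key. This leaves the question of ties, which is not a formality. Of two equally heavy keys, one may be an optimal choice for the root while the other is not. Chrobak et al.\ showed that the tie can nevertheless be broken in advance: if the chosen key fails, then some inequality test is optimal. This is their main theorem, and Theorem~\ref{thm: root} below.

Their proof has three stages. Following Anderson et al., it assigns a \emph{side weight} to each node and shows, in four cases, that side weights never increase down an optimal tree. It then applies this along the path to a heaviest key to get the most-likely-key property. Finally it resolves ties by perturbing the weights and passing to a limit.

\paragraph{New results.}
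We replace all three stages by one induction. Fix a key $k$, and call a test \emph{good} if it is the equality test to $k$, or if it separates $k$ from a set of queries strictly heavier than $k$. We show that some optimal tree has a good root (Lemma~\ref{lemma: good}). If the root is not good, induction supplies a good test just below it, and rotating that test to the top does not increase the cost. The theorem follows because an equality test to another key, no heavier than $k$, is not good.

The theorem and the $O(n^4)$ algorithm are due to Chrobak et al. Our contribution is this induction hypothesis and the proof it gives. Section~\ref{sec: theorem} contains the whole argument and relies on no earlier result. Appendix~\ref{sec: stronger}, which is not needed for the main results, gives a short derivation of the stronger theorem in~\cite[Appendix~B]{CGMY2021}.

\paragraph{Other related work.}
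The closest work is that of Chrobak and Young~\cite{ChrobakYoung2023}. They observed that the tests form a laminar family, so that one rotation rule serves for all types of test. Our Lemma~\ref{lemma: rotation} is their rule; a similar one appears in~\cite{AtaligChrobak2023}. They use it to prove an imbalance theorem about paths in optimal trees, deduce the most-likely-key property from that, and handle ties by perturbation. Their results also cover classification trees, which we do not consider.

An earlier proof of Spuler's conjecture~\cite{CGMY2015} examines several local exchanges and also leaves ties to a perturbation. The proof in~\cite[Appendix~B]{CGMY2021} avoids perturbation, but adds an extremal choice of tree and four further cases to the side-weight lemma. Atalig and Chrobak~\cite{AtaligChrobak2023} and Atalig et al.~\cite{Atalig2023} prove threshold bounds by fixing the root of a subtree inductively and then rotating it upward. We use the same pattern. Their arguments take side-weight monotonicity and the most-likely-key property as given.

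\paragraph{Formal problem statement.}
The input consists of $n$ distinct ordered keys. They cut the remaining query values into $n+1$ open intervals, called \emph{gaps}. Keys and gaps together are \emph{items}, listed from left to right as $x_1,\ldots,x_m$. Each item $x$ has a weight $w(x)\ge 0$, and $w(S)$ denotes the total weight of a set $S$ of items.

We describe a test by the set of items that pass it. The \emph{equality test} ``$q=k$'' is the singleton $\{k\}$, and the \emph{inequality test} ``$q<k$'' is a prefix of the list of items. Here $k$ may be any key. A test $X$ \emph{splits} $S$ if both $S\cap X$ and $S-X$ are non-empty, and these two sets are then its \emph{sides} in $S$.

A \emph{tree for} a non-empty set $S$ is a single leaf if $|S|=1$. Otherwise it consists of a root test that splits $S$, together with a tree for each side. Such a tree always exists, since any two items are separated by some test. Its cost is
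\[
  \cost(T) \;=\; \sum_{x\in S} w(x)\,\depth_T(x).
\]
Thus a tree that is not a leaf costs $w(S)$ plus the costs of its two subtrees. A tree for $S$ is \emph{optimal} if it has least cost. The problem is to find an optimal tree for the set of all items.

\paragraph{Successful queries and other operators.}
In the \emph{successful-queries} variant the keys are the only items. If ``$q\le k$'' is allowed, it is one more inequality test, again a prefix. The arguments of Sections~\ref{sec: algorithm} and~\ref{sec: theorem} apply to these variants as written.

\section{The Dynamic-Programming Algorithm}\label{sec: algorithm}

We give the algorithm of~\cite{CGMY2021} in terms of items. Rank the keys $1,\ldots,n$ by non-decreasing weight, with ties in any order, and give every gap rank $0$. For $1\le i\le j\le m$ and $0\le h\le n$, let
\[
  S(i,j,h) \;=\; \{\,x_t : i\le t\le j \text{ and $x_t$ has rank at most $h$}\,\}.
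\]
Let $\opt(i,j,h)$ be the cost of an optimal tree for this set, or $0$ if the set is empty. We want $\opt(1,m,n)$. With $S=S(i,j,h)$, use the first of the following rules that applies.

\begin{enumerate}[(a)]
\item If $|S|\le 1$, then $\opt(i,j,h)=0$.
\item If $h>0$ and the key of rank $h$ is not in $S$, then $\opt(i,j,h)=\opt(i,j,h-1)$.
\item Otherwise,
\[
  \opt(i,j,h) \;=\; w(S)+\min
  \begin{cases}
    \opt(i,j,h-1) \quad\text{(omitted if $h=0$)},\\[2pt]
    \min_t\ \opt(i,t,h)+\opt(t+1,j,h),
  \end{cases}
\]
where $t$ ranges over the indices for which $\{x_1,\ldots,x_t\}$ is an inequality test that splits $S$. An empty minimum is $+\infty$.
\end{enumerate}

\paragraph{Correctness.}
Rule (a) is immediate, and in rule (b) the two sets are equal. In rule (c), the second line accounts for all trees with an inequality test at the root. If $h=0$, then $S$ has no keys and there are no other trees. If $h>0$, the key of rank $h$ has largest weight among the keys of $S$, and the first line accounts for the trees that begin with an equality test to it. By Theorem~\ref{thm: root}, one of the trees accounted for is optimal.

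\paragraph{Running time.}
There are $O(n^3)$ triples, and each refers only to triples with smaller $h$ or smaller $j-i$. For each triple, one scan finds $|S|$, $w(S)$ and the first and last items of $S$. After that, each of the $O(n)$ choices of $t$ takes constant time. Recording the minimizers yields the tree.

\begin{corollary}[\cite{CGMY2021}]\label{cor: main}
An optimal search tree with two-way comparisons can be computed in $O(n^4)$ time, for unrestricted queries as well as for successful queries.
\end{corollary}

In the computed tree, every equality test is to the key of highest rank that reaches it. This is the refined most-likely-key property of~\cite{CGMY2021}.

\section{Statement and Proof of Theorem~\ref{thm: root}}\label{sec: theorem}

A key of $S$ is \emph{heaviest} if no key of $S$ weighs more. Gaps may weigh more.

\begin{theorem}[{\cite[Theorem~1]{CGMY2021}}]\label{thm: root}
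Let $S$ be any set of items and let $k$ be any heaviest key of $S$. Then $S$ has an optimal tree $T$ for which one of the following holds:
\begin{enumerate}[(i)]
\item $T$ is a leaf;
\item the root of $T$ is an inequality test;
\item the root of $T$ is the equality test to $k$.
\end{enumerate}
\end{theorem}

We first recall the rotation, shown in Figure~\ref{fig: rotation}.

\begin{lemma}[\cite{ChrobakYoung2023}]\label{lemma: rotation}
Let $T$ be a tree for $S$ whose root $X$ has sides $A$ and $B$, and suppose the subtree for $A$ has root test $Y$. Then the sides of $Y$ in $A$ can be named $C$ and $D$ so that its sides in $S$ are $C$ and $B\cup D$. Moreover, $S$ has a tree with root $Y$ and cost $\cost(T)+w(B)-w(C)$.
\end{lemma}

\begin{proof}
Tests are prefixes or singletons, so $X$ and $Y$ are nested or disjoint. Hence $Y$ cannot split both sides of $X$. It splits $A$, so it gives the same answer on all of $B$. Let $D$ be its side in $A$ with that answer, and let $C$ be the other. Put $Y$ at the root, use $X$ to separate $B$ from $D$, and keep the subtrees for $B$, $C$ and $D$. Then $B$ moves down one level, $C$ moves up one level, and $D$ stays at its depth.
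\end{proof}

\begin{figure}[t]
\centering
\begin{forest}
  baseline, for tree={s sep=2em}
  [$X$, draw, circle [$B$] [$Y$, draw, circle [$D$] [$C$]]]
\end{forest}
\qquad$\Longrightarrow$\qquad
\begin{forest}
  baseline, for tree={s sep=2em}
  [$Y$, draw, circle [$X$, draw, circle [$B$] [$D$]] [$C$]]
\end{forest}
\caption{Rotating $Y$ above $X$, where $A=C\cup D$. Either test may be of either type, and the drawing does not indicate which outcome is ``yes''.}\label{fig: rotation}
\end{figure}

Now fix a key $k$. For a set $S$ containing $k$, call a test that splits $S$ \emph{good for $S$} if it is $\{k\}$, or if its side in $S$ that does not contain $k$ has weight strictly greater than $w(k)$.

\begin{lemma}\label{lemma: good}
If $k\in S$ and $|S|\ge 2$, then some optimal tree for $S$ has a root that is good for $S$.
\end{lemma}

\begin{proof}
Use induction on $|S|$. Take an optimal tree, and let $A$ and $B$ be the sides of its root, with $k\in A$. If $w(B)>w(k)$, the root is good. If $A=\{k\}$, as happens when $|S|=2$, replace the root by the test $\{k\}$, which has the same sides.

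Otherwise $w(B)\le w(k)$ and $2\le |A|<|S|$. By induction, we may take the subtree for $A$ to have a root $Y$ that is good for $A$. Then $Y$ is also good for $S$, because its sides can only grow. Rotate $Y$ to the top by Lemma~\ref{lemma: rotation}. The cost changes by $w(B)-w(C)$, so it suffices to show that $w(C)\ge w(k)$.

This is clear if $k\in C$. If $k\in D$, then $Y$ does not separate $k$ from the non-empty set $B$, so $Y\ne\{k\}$. Since $Y$ is good for $A$, we get $w(C)>w(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: root}]
If $|S|=1$, then (i) holds. Otherwise take the tree given by Lemma~\ref{lemma: good}. An equality test to another key $k'\in S$ is not good, since its side without $k$ is $\{k'\}$ and $w(k')\le w(k)$. So (ii) or (iii) holds.
\end{proof}

\paragraph{Remarks.}
Ties are absorbed by the strict inequality in the definition of a good test: when $w(B)=w(k)$ we rotate, even if nothing is gained. The example of~\cite[Figure~3]{CGMY2021} shows this at work. Let the items $1$, $(1,2)$, $2$, $(2,\infty)$ have weights $1,8,1,0$, and let $k=2$. The tree that tests $q=1$, then $q<2$, then $q=2$ is optimal, with cost $20$. Every tree with root $q=2$ costs at least $27$, so the two equally heavy keys cannot be exchanged. The proof instead rotates $q<2$ to the root, and the cost remains $20$.

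Lemma~\ref{lemma: good} does not require $k$ to be heaviest. It uses only that $\{k\}$ is a test and that any two tests are nested or disjoint.

\appendix

\section{Testing all heaviest keys in order}\label{sec: stronger}

Let $|S|\ge 2$, and let $M=\{a_1,\ldots,a_d\}$ be the heaviest keys of $S$, listed in any order, with $d\ge1$ and common weight $\beta$. A tree \emph{follows the list} if it begins with equality tests to $a_1,\ldots,a_d$ in that order, the last test being omitted when $S=M$.

\begin{theorem}[{\cite[Theorem~2]{CGMY2021}}]\label{thm: stronger}
\leavevmode
\begin{enumerate}[(a)]
\item If no optimal tree for $S$ has an inequality test at the root, then $S\ne M$ and some optimal tree follows the list.
\item In the successful-queries variant, if some optimal tree for $S$ has an equality test at the root, then some optimal tree follows the list. If in addition $S=M$, then $\beta=0$ or $d\le 3$.
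\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose an optimal tree begins with tests to $a_1,\ldots,a_{t-1}$, where $1\le t\le d$, and at least two items remain. By Lemma~\ref{lemma: good} with $k=a_t$, we may assume that the next test $Y$ is good for the remaining items. If $Y\ne\{a_t\}$, then $Y$ is an inequality test whose sides both weigh at least $\beta$. Rotate it above the tests to $a_{t-1},\ldots,a_1$ in turn. Its sides only grow, so each rotation has $w(B)=\beta\le w(C)$. This gives an optimal tree with an inequality test at the root, a contradiction. So $Y=\{a_t\}$, and by induction some optimal tree follows the list.

If $S=M$, all orders give the same cost, so the smallest key could be tested first. That test has the same sides as an inequality test, again a contradiction.

\smallskip
(b) We first prove the following claim. \emph{Suppose an optimal tree for a set $S'$ of keys has root $\{a\}$, the set $R=S'-\{a\}$ has at least two keys, and $k$ is a heaviest key of $R$ with $w(k)\ge w(a)$. Then some optimal tree for $R$ has root $\{k\}$.}

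Take the subtree for $R$ to have a good root $Y$, and suppose $Y\ne\{k\}$, so that $Y$ is an inequality test. Rotating $Y$ above $\{a\}$ cannot lower the cost, so $w(C)\le w(a)\le w(k)$. As $Y$ is good, $k\in C$, and so $Z=C-\{k\}$ has weight $0$. If $Z$ is empty, replace $Y$ by $\{k\}$.

Otherwise the subtree for $C$ costs at least $w(k)$, and we use a grafting step from~\cite[Appendix~B]{CGMY2021}. The keys of $Z$ lie all to the left or all to the right of $D$, so in the subtree for $D$ they would all reach the same leaf $x$. Replace that leaf by the test $\{x\}$, with any tree for $Z$ on its other side. This gives a tree for $R-\{k\}$ at an extra cost of $w(x)\le w(k)$. Putting it below the test $\{k\}$ gives a tree for $R$ that costs no more than before, which proves the claim.

Now let an optimal tree for $S$ have root $\{a\}$. If $a\ne a_1$, we change the root to $\{a_1\}$. For $|S|=2$ the two tests have the same sides. For $|S|>2$, the claim puts $\{a_1\}$ directly below the root, and exchanging the two tests changes the cost by $w(a)-\beta\le 0$. Applying the claim with $(a,k)=(a_1,a_2),(a_2,a_3),\ldots$ to successive subtrees then gives an optimal tree that follows the list.

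Finally, suppose $S=M$, $\beta>0$ and $d\ge4$. List the keys from left to right. In the tree that follows this list, the first three keys have depths $1,2,3$. Instead, start with $q<a_3$ and continue with equality tests in order on each side. The first three keys now have depths $2,2,2$, and every other key moves up one level. This is strictly cheaper, a contradiction.
\end{proof}

\end{document}
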